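\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lb{\label}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Cosmological singularity theorems for $f(R)$ gravity\\ without bounds on the scalaron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hawking type singularity theorems are proved for the Jordan metric of $f(R)$ gravity, with no assumption on the size of the scalaron, its potential or the curvature during the evolution. Suppose that $f'>0$, $f''>0$ and that $Rf'/f$ has a limit $p\leq\infty$ at large curvature. If a Cauchy hypersurface contracts faster than a threshold fixed by $f$ and by the initial values of $R$, then the proper time of all observers to its future is uniformly bounded. For $p>5/4$ the matter only has to satisfy the strong energy condition. For $p\leq 5/4$ a slightly stronger condition is used, which holds for dust, radiation and Maxwell fields. The theorem covers $R+R^2$ gravity, with explicit constants, and two logarithmic models left open by Alani and Santill\'an. For compact hypersurfaces, incompleteness follows without global hyperbolicity. Finally, complete cyclic solutions of $R^p$ gravity are constructed which show that the exponent $5/4$ and the energy conditions are optimal for these models.
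\end{abstract}

\section{Introduction}

The accelerated expansion of the universe, both at present and during inflation, is a common motivation for replacing the Einstein--Hilbert lagrangian by a function $f(R)$ of the scalar curvature \cite{review}. Well known examples are the quadratic model \cite{staro1} and the dark energy models \cite{hu}, \cite{staro2}. All these theories contain an extra scalar degree of freedom $\phi=f'(R)$, the scalaron. Its potential violates the strong energy condition, so the Hawking theorem \cite{he} does not apply to them even when the matter is ordinary.

Alani and Santill\'an \cite{as} obtained a version of that theorem for $f(R)$ gravity, using the results of Fewster and Galloway \cite{fg} in the Einstein frame. They assume that, during the whole evolution, the scalaron stays between two positive constants and its potential stays below some value $U_{max}$. The initial contraction that they require grows with $U_{max}$. When $f$ does not enforce these bounds by itself, the hypotheses cannot be checked on the initial data, and a solution might avoid the singularity by climbing the potential. This is the situation for the quadratic model and for the models of \cite{mjwq} and \cite{guo}. The last two were left open in \cite{as}, as was the removal of global hyperbolicity.

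The present work removes these bounds for essentially all the models with $f'>0$ and $f''>0$. In the main theorem the required contraction depends only on $f$ and on the initial values of $R$, and the conclusion is a bound on the Jordan frame length of every causal curve. The proof has two ingredients. First, the expansion is compared with a function of the scalaron instead of a constant, and the kinetic energy of the scalaron absorbs the variation of this function. Second, the focusing argument is carried out in an auxiliary conformal frame, which is adapted to $f$ and is in general neither the Jordan nor the Einstein one. For $f=R^p$ with $p>1$ the result is complete: within a one parameter family of energy conditions, we determine exactly when such a theorem holds.

Several earlier works are close to this one. Jordan frame singularity theorems for scalar-tensor theories were derived from Bakry--\'Emery geometry in \cite{case}, \cite{woolgar}, \cite{gw}, \cite{ww}. Theorem 1.6(a) of Woolgar and Wylie \cite{ww} needs no bound on the scalar field, but it needs a constant lower bound on the Bakry--\'Emery tensor. For the models considered here, that means an upper bound on $R$ throughout the evolution. Lower bounds proportional to a power of the field are allowed in \cite{ww} and \cite{lmo}, together with a completeness assumption on the field along geodesics. The theorems for massive scalar fields in \cite{bfk}, \cite{gkos}, and the application to quadratic gravity in \cite{kc}, assume a bound on the field amplitude. Oude Groeniger, Petersen and Ringstr\"om \cite{opr} deduce even curvature blow up from initial data alone, for the Einstein-scalar field system with no other matter. Their data have constant mean curvature, large in comparison with a high order Sobolev norm, and satisfy an algebraic condition. As for the method, the use of geodesics of a conformal metric to estimate lengths in the original one is due to Shen and Ye \cite{sy} in the Riemannian setting. Our inequality for the comparison function resembles the superpotential relations of \cite{townsend} and \cite{sb}.

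The text is arranged as follows. Section 2 fixes the notation. Section 3 introduces the energy conditions and derives the Raychaudhuri equation in a general conformal frame. Section 4 contains the singularity theorems and their application to known models. Global hyperbolicity is removed in section 5. Section 6 gives the complete solutions that establish optimality, and section 7 lists what remains open.

\section{Generalities about $f(R)$ theories}

Space times are four dimensional, smooth and time oriented, with signature $(-,+,+,+)$, and $\kappa=8\pi G_N$. The function $f$ is smooth on an interval $I$, where $f'>0$. We write
$$
\phi=f'(R),\qquad \psi=\log\phi .
$$
A \emph{solution} is a space time $(M,g)$ whose scalar curvature takes values in $I$ and which satisfies
\be\lb{eqm}
\phi R_{ij}-\frac12 f g_{ij}-\nabla_i\nabla_j\phi+g_{ij}\Box\phi=\kappa T_{ij}.
\ee
The trace of this equation is
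\be\lb{trace}
3\Box\phi=\kappa T+2f-R\phi .
\ee
The Einstein frame metric is $\widetilde g=\phi g$, and the scalaron potential in that frame is
$$
U=\frac{V}{2\kappa\phi^2},\qquad V=Rf'-f .
$$

The model is called \emph{viable} if $I$ is open and $f''>0$ on $I$. The inequalities $f'>0$ and $f''>0$ are the usual conditions for the absence of ghosts and of the tachyonic instability \cite{review}. They need not hold uniformly: $I$ may be unbounded, $\phi$ may tend to $0$ or $\infty$ at its ends, and $U$ may diverge there. For a viable model $R$ is a smooth increasing function of $\phi$, and $V$ is a convex function of $\phi$ with $dV/d\phi=R$.

Hypersurfaces $\Sigma$ are smooth and spacelike. On $\Sigma$, the symbol $\theta$ denotes the $g$-expansion of the future unit normal, and a dot denotes the derivative along this normal. The expansion in the Einstein frame is then
\be\lb{tilde}
\widetilde\theta=\phi^{-1/2}\Big(\theta+\frac32\dot\psi\Big).
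\ee
Let $\tau^+(\Sigma)$ be the supremum of the $g$-lengths of the future directed causal curves starting on $\Sigma$. If $\Sigma$ is a Cauchy hypersurface and $\tau^+(\Sigma)<\infty$, then every timelike geodesic of $g$ is future incomplete.

\section{Energy conditions and the Raychaudhuri equation}

For a real number $\lambda$, we say that the matter satisfies $(E_\lambda)$ when
$$
T_{ij}u^iu^j+\lambda T\geq0\qquad\textrm{for every unit timelike vector } u .
$$
The strong energy condition is $(E_{1/2})$. In an orthonormal frame $(u,e_1,e_2,e_3)$ the left hand side equals $(1-\lambda)T(u,u)+\lambda\sum_a T(e_a,e_a)$. Thus all the conditions with $0\leq\lambda\leq1$ hold if every observer measures a non negative energy density and a non negative mean pressure. This is the case for dust, radiation, collisionless matter and Maxwell fields. For a perfect fluid with density $\rho$ and pressure $\Pi$ such that $\rho+\Pi\geq0$, the condition $(E_\lambda)$ reads
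\be\lb{fluid}
(1-\lambda)\rho+3\lambda\Pi\geq0 .
\ee

\medskip
\emph{Proposition 1:} The strong energy condition implies $(E_\lambda)$ for $1/4\leq\lambda\leq1/2$. If $(E_{\lambda_+})$ also holds for some $\lambda_+>1/2$, then $(E_\lambda)$ holds for $1/4\leq\lambda\leq\lambda_+$.

\medskip
\emph{Proof:} By continuity, the strong energy condition gives $T(k,k)\geq0$ for null $k$. The sum of these inequalities over the six vectors $k=u\pm e_a$ is $8T(u,u)+2T\geq0$, which is $(E_{1/4})$. The rest follows because $(E_\lambda)$ is affine in $\lambda$. (Q.E.D.)

\medskip
Now let $\lambda$ be a smooth function of $\psi$, and let $\Omega(\psi)>0$ solve
\be\lb{omega}
\frac{\Omega'}{\Omega}=3\lambda-1 .
\ee
Primes on functions of $\psi$ denote derivatives with respect to $\psi$. Define
\be\lb{AP}
A=8\lambda(1-\lambda)-4\lambda',\qquad P_\lambda=\lambda R-\Big(2\lambda-\frac12\Big)\frac{f(R)}{f'(R)} .
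\ee
The auxiliary metric is $\widehat g=\Omega^2g$. Up to a constant factor, it is the Jordan metric for $\lambda=1/3$ and the Einstein metric for $\lambda=1/2$. Note the values
\be\lb{values}
P_{1/4}=\frac R4,\qquad P_{1/3}=\frac{R\phi+V}{6\phi},\qquad P_{1/2}=\kappa U\phi .
\ee

Consider a congruence of timelike $\widehat g$-geodesics orthogonal to a hypersurface. All its kinematic quantities will be measured with $g$. Thus $u$ is the future $g$-unit tangent, a dot is the derivative along $u$, and $\theta$ and $\sigma_{ij}$ are the expansion and the shear of $u$. The projection $D_i\psi=\partial_i\psi+\dot\psi u_i$ is orthogonal to $u$, so $|D\psi|^2\geq0$.

\medskip
\emph{Proposition 2:} For any solution of (\ref{eqm}), the quantity $x=-(\theta+3\lambda\dot\psi)$ satisfies
\be\lb{ray}
\begin{split}
\dot x={}&\frac{x^2}{3}+(1-\lambda)x\dot\psi+\frac34A\dot\psi^2-P_\lambda\\
&+3\lambda'|D\psi|^2+\sigma_{ij}\sigma^{ij}+\frac{\kappa}{\phi}\big(T_{ij}u^iu^j+\lambda T\big).
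\end{split}
\ee

\emph{Proof:} Put $\omega=\log\Omega$. By the Gauss lemma, $\Omega u_i$ is locally minus the gradient of the $\widehat g$-proper time, so it is a closed form. Contracting its exterior derivative with $u$ gives the acceleration
$$
a_i=u^j\nabla_ju_i=-\partial_i\omega-\dot\omega u_i=-\omega'D_i\psi .
$$
Hence $\nabla_ia^i=-\Box\omega-\ddot\omega-\theta\dot\omega$, and the Raychaudhuri equation for a twist free accelerated congruence becomes
\be\lb{r1}
-\dot\theta=\frac{\theta^2}{3}+\sigma_{ij}\sigma^{ij}+R_{ij}u^iu^j+\Box\omega+\ddot\omega+\theta\dot\omega .
\ee
Since $u^iu^j\nabla_i\nabla_j\phi=\ddot\phi-a^i\partial_i\phi$, equation (\ref{eqm}) gives
$$
R_{ij}u^iu^j=\frac1\phi\Big(\kappa T_{ij}u^iu^j-\frac f2+\Box\phi\Big)+\ddot\psi+\dot\psi^2+\omega'|D\psi|^2 .
$$
By the chain rule,
$$
\Box\omega=\omega'\frac{\Box\phi}{\phi}+(\omega''-\omega')\big(|D\psi|^2-\dot\psi^2\big).
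$$
Insert both expressions in (\ref{r1}), and use $1+\omega'=3\lambda$ and $x=-(\theta+\dot\psi+\dot\omega)$. The result is
\begin{align*}
\dot x={}&\frac{\theta^2}{3}+(3\lambda-1)\theta\dot\psi+3(\lambda-\lambda')\dot\psi^2+3\lambda'|D\psi|^2+\sigma_{ij}\sigma^{ij}\\
&+\frac1\phi\Big(\kappa T_{ij}u^iu^j-\frac f2+3\lambda\Box\phi\Big).
\end{align*}
By (\ref{trace}), the second line equals $\kappa\phi^{-1}(T_{ij}u^iu^j+\lambda T)-P_\lambda$. The substitution $\theta=-x-3\lambda\dot\psi$ turns the first three terms into $x^2/3+(1-\lambda)x\dot\psi+\frac34A\dot\psi^2$. (Q.E.D.)

\medskip
For $\lambda=1/3$, this is the Bakry--\'Emery form of the Raychaudhuri equation used in \cite{gw}, \cite{ww}. In general, a change of frame changes both the potential term $P_\lambda$ and the energy condition that is needed. A $\psi$ dependent $\lambda$ also produces spatial gradients of the scalaron, but these have the focusing sign when $\lambda'\geq0$.

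\section{Singularity theorems for the Jordan metric}

\subsection{General statements}

Given $\lambda$ and $\Omega$ as in (\ref{omega}) and a smooth function $B(\psi)>0$, put
\be\lb{Q}
\beta=\frac{B'}{B},\qquad Q=\frac13\bigg(1-\frac{(1-\lambda-\beta)^2}{A}\bigg).
\ee
The triple $(\lambda,\Omega,B)$ is called a \emph{barrier} with constant $\ell>0$ if, for every $R\in I$ and $\psi=\log f'(R)$,
\be\lb{barrier}
\lambda'\geq0,\qquad A>0,\qquad 1\leq\Omega\leq\ell\,QB,\qquad P_\lambda\leq QB^2 .
\ee
In particular $Q>0$. These conditions involve the function $f$ only, and not the solution.

\medskip
\emph{Proposition 3:} Let $(\lambda,\Omega,B)$ be a barrier with constant $\ell$. Consider a globally hyperbolic solution whose matter satisfies $(E_\lambda)$ for all the values taken by $\lambda$. Suppose that on a Cauchy hypersurface $\Sigma$, compact or not,
$$
\theta+3\lambda\dot\psi\leq-z_0B
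$$
for a constant $z_0>1$. Then $\tau^+(\Sigma)\leq\ell\arcoth z_0$.

\medskip
\emph{Proof:} The metric $\widehat g=\Omega^2g$ is globally hyperbolic with the same Cauchy hypersurface. For any $q\in I^+(\Sigma)$ there is therefore a timelike $\widehat g$-geodesic $\gamma$ that maximizes the $\widehat g$-length from $\Sigma$ to $q$. It is normal to $\Sigma$ and has no focal point before $q$ \cite[Theorem 14.44]{oneill}. The normal congruence is then regular along $\gamma$ before $q$, and Proposition 2 applies to it.

The second line of (\ref{ray}) is non negative. Hence $z=x/B$ satisfies
$$
B\dot z=\dot x-\beta x\dot\psi\geq\frac{x^2}{3}+(1-\lambda-\beta)x\dot\psi+\frac34A\dot\psi^2-P_\lambda\geq Qx^2-P_\lambda ,
$$
where the last step is a minimization over $\dot\psi$. By (\ref{barrier}),
$$
\dot z\geq QB\,(z^2-1).
$$
Initially $z\geq z_0>1$, so $z$ increases along $\gamma$. With $\tau$ the $g$-proper time,
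$$
-\frac{d}{d\tau}\arcoth z\geq QB\geq\frac{\Omega}{\ell}.
$$
As $\arcoth z>0$, the $\widehat g$-length $\int_\gamma\Omega\,d\tau$ is at most $\ell\arcoth z_0$.

Finally, consider any causal curve from $\Sigma$ to $q$. Its $g$-length does not exceed its $\widehat g$-length, because $\Omega\geq1$, and its $\widehat g$-length does not exceed that of $\gamma$. (Q.E.D.)

\medskip
It remains to construct barriers. The following estimate will be used for this purpose:
\be\lb{slow}
\frac14\leq\lambda\leq\frac34,\quad 0\leq\lambda'\leq\frac1{16},\quad\beta=3\lambda-1\qquad\Longrightarrow\qquad Q\geq\frac1{15}.
\ee
Indeed, in this case $A\geq5/4$ and $|1-\lambda-\beta|=|2-4\lambda|\leq1$.

\medskip
\emph{Main singularity theorem (future version):} Let $f$ be viable. Suppose that one of the following conditions holds for all $R$ near the upper end of $I$.
\begin{itemize}
\item[(a)] $R\leq Cf'(R)^k$ for some constants $C>0$ and $0\leq k<4$.
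\item[(b)] $U$ is bounded above.
\item[(c)] $\sup I=\infty$, and $2\lambda_+Rf'\leq(4\lambda_+-1)f$ for some $\lambda_+\in(1/2,3/4]$.
\end{itemize}
Put $\lambda_0=1/3$ in case (a), and $\lambda_0=1/2$ in the other two. Then, for each compact interval $J\subset I$, there are constants $\Theta_0,\ell>0$ such that the following is true for all solutions.

Assume that the solution is globally hyperbolic and that the matter satisfies the strong energy condition, together with $(E_{\lambda_+})$ in case (c). If on a Cauchy hypersurface $\Sigma$
\be\lb{initial}
R\in J,\qquad\theta+3\lambda_0\dot\psi\leq-\Theta
\ee
for a constant $\Theta>\Theta_0$, then
$$
\tau^+(\Sigma)\leq\ell\arcoth(\Theta/\Theta_0).
$$
In particular, every timelike geodesic of the Jordan metric is future incomplete.

\medskip
\emph{Proof:} Let $(\psi_-,\psi_+)$ and $[\psi_1,\psi_2]$ be the images of $I$ and $J$ under $\log f'$. We choose $\lambda$ on $(\psi_-,\psi_+)$ with $0\leq\lambda'\leq1/16$, equal to $\lambda_0$ on $[\psi_1,\psi_2]$, and constant near each end. The two end values are specified below. At an infinite end the slope condition allows any end value on the appropriate side of $\lambda_0$, and at a finite end it allows any such value close enough to $\lambda_0$. We will use the fact that, if $f'$ has a finite positive limit as $R\to+\infty$ or as $R\to-\infty$, then $f/(Rf')\to1$ in that limit. For constant $\lambda$ this gives
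\be\lb{asym}
\frac{P_\lambda}{R}\to\frac12-\lambda .
\ee

\emph{The lower end.} If $\psi_-=-\infty$, take the end value $1/4$. Then $\Omega$ is proportional to $\phi^{-1/4}$ near this end and tends to infinity, while $P_\lambda=R/4$ is bounded above.

If $\psi_->-\infty$, take an end value in $[1/4,\lambda_0)$. Then $\Omega$ has a positive limit. When $\inf I$ is finite, $R$, $f$ and $1/f'$ are bounded near this end, and so is $P_\lambda$. When $\inf I=-\infty$, the limit (\ref{asym}) is positive, so $P_\lambda\to-\infty$.

In every case, near the lower end $P_\lambda$ is bounded above and $\Omega$ is bounded away from zero. For $\psi\geq\psi_1$ we have $\lambda\geq1/3$, so $\Omega$ is non decreasing there. We can therefore normalize $\Omega$ so that $\Omega\geq1$ everywhere.

\emph{The upper end.} In case (a), keep $\lambda=1/3$. As $f$ and $f'$ are increasing, $-f/f'$ is bounded above near this end. Thus $P_\lambda=R/3-f/(6f')$ is at most a constant times $\phi^k$.

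In case (b), keep $\lambda=1/2$. Then $\Omega^2$ is proportional to $\phi$, and $P_\lambda=\kappa U\phi$ is at most a constant times $\Omega^2$.

In case (c) with $\psi_+=\infty$, take the end value $\lambda_+$. The hypothesis says that $P_\lambda\leq0$ for large $R$. In case (c) with $\psi_+<\infty$, take an end value in $(1/2,\lambda_+]$. The limit (\ref{asym}) is negative, so again $P_\lambda\leq0$ for large $R$.

\emph{The function $B$.} In cases (b) and (c) put $\chi=0$. In case (a), take a smooth $\chi(\psi)$ with $0\leq\chi'\leq k/2$, such that $\chi=0$ for $\psi\leq\psi_2$ and $\chi'=k/2$ for $\psi\geq\psi_2+1$. The estimates at the two ends, and continuity on the compact interval between them, give a constant $C_1$ with
$$
P_\lambda\leq C_1\Omega^2e^{2\chi}\qquad\textrm{on all of } I .
$$
Let $B=c\,\Omega e^\chi$ with $c>0$ constant. Where $\chi'=0$, (\ref{slow}) gives $Q\geq1/15$. Elsewhere $\lambda=1/3$, $A=16/9$ and $\beta=\chi'$, so
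$$
|1-\lambda-\beta|\leq\max\Big(\frac23,\ \frac k2-\frac23\Big)<\frac43=\sqrt A .
$$
Hence $Q\geq Q_0$ for a constant $Q_0>0$ that does not depend on $c$. Choose $c$ with $Q_0c^2\geq C_1$. Then (\ref{barrier}) holds with $\ell=1/(Q_0c)$.

By Proposition 1, the matter satisfies $(E_\lambda)$ for all the values of $\lambda$ that were used. Proposition 3 now applies, with $\Theta_0$ the maximum of $B$ on $[\psi_1,\psi_2]$ and $z_0=\Theta/\Theta_0$. (Q.E.D.)

\medskip
The past version follows by reversing the time orientation. The second condition in (\ref{initial}) becomes $\theta+3\lambda_0\dot\psi\geq\Theta$, and the bound applies to past directed curves. The same remark holds for the other results of this section and the next.

The three cases together cover all the viable models with regular growth. If $\sup I<\infty$, then (a) holds with $k=0$. Otherwise we have the following statement.

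\medskip
\emph{Proposition 4:} Let $f$ be viable with $\sup I=\infty$, and suppose that $p=\lim_{R\to\infty}Rf'/f$ exists in $[1,\infty]$. If $p>5/4$, then (a) holds. If $p\leq5/4$, then (c) holds for every $\lambda_+\in\big(\frac{1}{4-2p},\frac34\big]$, and this interval is not empty.

\medskip
\emph{Proof:} By convexity, $f>0$ for large $R$. If $p>p_1>5/4$, integration of $f'/f\geq p_1/R$ gives $f\geq cR^{p_1}$ for large $R$, with $c>0$. Then $f'\geq cp_1R^{p_1-1}$, which is (a) with $k=1/(p_1-1)<4$. If $p\leq5/4$, then $1/2\leq1/(4-2p)\leq2/3$, and $\lambda_+>1/(4-2p)$ is the inequality $2\lambda_+p<4\lambda_+-1$. (Q.E.D.)

\medskip
Convexity excludes limits smaller than one. The limit exists whenever $f$ is built from real powers, exponentials and logarithms, because such functions are eventually monotone \cite{hardy}. Therefore, for matter with non negative density and mean pressure, the main theorem applies to every viable model of this kind.

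\subsection{The optimal threshold for bounded potentials}

Suppose that $\kappa U\leq\Lambda$ on $I$, for a constant $\Lambda\geq0$. In the present normalization, the condition of \cite{as} for compact $\Sigma$ is $\widetilde\theta<-\sqrt{3\Lambda}$. This threshold is familiar from general relativity with a cosmological constant \cite{ag}. It continues to hold for the Jordan metric when both bounds on the scalaron are dropped.

\medskip
\emph{Singularity theorem for bounded potentials:} Let $\kappa U\leq\Lambda$ on $I$, and suppose either that $f$ is viable or that $\inf_If'>0$. Consider a globally hyperbolic solution whose matter satisfies the strong energy condition. If a Cauchy hypersurface $\Sigma$ satisfies
$$
\inf_\Sigma\phi>0,\qquad\sup_\Sigma\widetilde\theta<-\sqrt{3\Lambda},
$$
then $\tau^+(\Sigma)<\infty$.

\medskip
\emph{Proof:} Fix $Y$ with $\sqrt{3\Lambda}<Y<-\sup_\Sigma\widetilde\theta$. By (\ref{tilde}) and Propositions 1 and 3, it suffices to find a barrier with $1/3\leq\lambda\leq1/2$, such that $\lambda=1/2$ and $B=Y\phi^{1/2}$ on $\Sigma$. If $\inf f'>0$, use these two expressions everywhere, with $\Omega=(\phi/\inf f')^{1/2}$. Then $Q=1/3$ and $P_{1/2}\leq\Lambda\phi\leq QB^2$, so (\ref{barrier}) holds for some $\ell$.

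Otherwise $f$ is viable and $f'(I)$ is an interval with lower end $0$. Choose $\psi_1<\inf_\Sigma\psi$ with $2e^{\psi_1}\in f'(I)$, and choose $\epsilon\in(0,1)$ with $(1-\epsilon^2/2)Y^2\geq3\Lambda$. Let $\chi(\psi)$ be smooth with $-\epsilon\leq\chi'\leq0$, equal to $0$ for $\psi\geq\psi_1$ and equal to $1$ for $\psi$ below some $\psi_0<\psi_1$. Let $\lambda$ satisfy $0\leq\lambda'\leq1/16$, with $\lambda=1/2$ for $\psi\geq\psi_0$ and $\lambda=1/3$ near $-\infty$. Let $\Omega_0$ be the solution of (\ref{omega}) that equals $\phi^{1/2}$ for $\psi\geq\psi_0$. Then $\Omega_0\geq\phi^{1/2}$ everywhere and $\inf\Omega_0>0$. Set
$$
\Omega=\frac{\Omega_0}{\inf\Omega_0},\qquad B=Ye^\chi\Omega_0 .
$$
For $\psi\geq\psi_0$ we have $Q=(1-\chi'^2/2)/3$, and so $QB^2\geq\Lambda\phi\geq P_{1/2}$.

For $\psi\leq\psi_0$, the convexity of $V$ gives $V(\phi)+R\phi\leq V(2\phi)\leq8\Lambda\phi^2$. By (\ref{values}), $P_{1/3}\leq\frac43\Lambda\phi$. Since $P_\lambda$ is affine in $\lambda$, the same bound holds for $1/3\leq\lambda\leq1/2$. Then (\ref{slow}) gives
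$$
QB^2\geq\frac{e^2Y^2}{15}\phi\geq\frac{e^2}{5}\Lambda\phi\geq\frac43\Lambda\phi\geq P_\lambda .
$$
Finally, $QB\geq Y\Omega_0/15$ everywhere, which provides the constant $\ell$. (Q.E.D.)

\medskip
The $f(R)$ theorems of \cite{as} are contained in the alternative $\inf_If'>0$, with $I$ the range of $R$ on the solution. The extra factor $\sqrt2$ required there for non compact $\Sigma$ is not needed.

The threshold cannot be lowered for any viable model in which $\kappa U$ attains the value $\Lambda>0$. At a maximum of $U$ one has $Rf'=2f$ and $R=4\Lambda\phi$, so the de Sitter space with this curvature is a complete vacuum solution. On its spherical slices, $\widetilde\theta$ takes every value in $(-\sqrt{3\Lambda},\sqrt{3\Lambda})$.

\subsection{Application to specific models}

Consider first the quadratic model $f=R+R^2/(6m^2)$ on its whole ghost free range $R>-3m^2$. Here $\phi=1+R/(3m^2)$ takes all positive values, $U$ diverges as $\phi\to0$, and $P_{1/3}$ diverges at both ends. Case (a) applies, and the constants can be given explicitly.

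\medskip
\emph{Proposition 5:} Consider a globally hyperbolic solution of the quadratic model whose matter satisfies the strong energy condition. If on a Cauchy hypersurface $\Sigma$
$$
\theta+\frac{\dot\phi}{\phi}\leq-4mz_0\sqrt{\frac\phi7+\frac1{5\phi}}
$$
for a constant $z_0>1$, then
$$
\tau^+(\Sigma)\leq\frac2m\log\frac{z_0+1}{z_0-1}.
$$

\emph{Proof:} Take $\lambda=1/3$, $\Omega=1$ and $B^2=b_1+b_2$, with $b_1=16m^2\phi/7$ and $b_2=16m^2/(5\phi)$. Since $R=3m^2(\phi-1)$ and $f=\frac32m^2(\phi^2-1)$,
$$
P_{1/3}=\frac{m^2}{4}\Big(3\phi-4+\frac1\phi\Big).
$$
The function $Q$ is concave in $\beta$. It equals $21/64$ at $\beta=1/2$ and $5/64$ at $\beta=-1/2$. Our $\beta$ is the mean of these two points with weights $b_1/B^2$ and $b_2/B^2$. Therefore
$$
QB^2\geq\frac{21}{64}b_1+\frac{5}{64}b_2=\frac{m^2}{4}\Big(3\phi+\frac1\phi\Big)>P_{1/3}.
$$
In addition $B^2\leq\frac{16}{5}m^2(3\phi+1/\phi)$, and so
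$$
(QB)^2\geq\frac{5m^2}{256}\Big(3\phi+\frac1\phi\Big)\geq\frac{10\sqrt3}{256}m^2>\frac{m^2}{16}.
$$
Proposition 3 applies with $\ell=4/m$. (Q.E.D.)

\medskip
More generally, any polynomial of degree at least two with a positive leading coefficient falls under case (a), on its viable interval $(R_-,\infty)$.

The models of Hu--Sawicki and Starobinsky type \cite{hu}, \cite{staro2} have the form
$$
f=R-\alpha R_s\Big\{1-\big[1+(R/R_s)^n\big]^{-\nu}\Big\},
$$
with positive parameters. For large $R$ they are viable, with $f'\to1$ and $V\to\alpha R_s$. Thus case (b) holds on the maximal viable interval $(R_-,\infty)$, whatever the behavior of $\phi$ and $U$ at $R_-$.

The two models left open in \cite{as} are those of \cite{mjwq} and \cite{guo},
\be\lb{logs}
f=R-\alpha R_s\log\Big(1+\frac{R}{R_s}\Big),\qquad f=R\bigg(1-\frac{b}{1+\log(R/R_s)}\bigg).
\ee
The first is viable on $R>(\alpha-1)R_s$, for $\alpha>0$. The second is viable on $R>eR_s$, for $0<b<4$. In both of them $U\to\infty$ as $R\to\infty$, while $\phi\to1$. Both have $p=1$, so case (c) holds for every $\lambda_+\in(1/2,3/4]$. An arbitrarily small strengthening of the strong energy condition is therefore enough. By (\ref{fluid}), it is satisfied by any perfect fluid with $\rho\geq0$ and $\Pi\geq-(1/3-\epsilon)\rho$, for a fixed $\epsilon>0$.

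\section{Relaxing the global hyperbolicity assumption}

For compact hypersurfaces no causality condition is needed. The reduction is the standard one \cite{he}, \cite{gw}. It can be used here because section 4 bounds the $g$-length of all causal curves, and not only of the auxiliary geodesics.

\medskip
\emph{Proposition 6:} In any of the singularity results of section 4, drop global hyperbolicity and let $\Sigma$ be a compact spacelike hypersurface without boundary. Then some future inextendible timelike $g$-geodesic starting on $\Sigma$ has finite length, at most the bound obtained there for $\tau^+(\Sigma)$.

\medskip
\emph{Proof:} We may take $\Sigma$ connected. There is a covering of $M$ in which $\Sigma$ has an isometric acausal lift \cite[Proposition 14.48 and Lemma 14.42]{oneill}. All the hypotheses pass to the covering, so we may assume that $\Sigma$ is acausal. Its domain of dependence is then open and globally hyperbolic, with Cauchy hypersurface $\Sigma$. Hence the length bound holds for all causal curves in $D^+(\Sigma)$.

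There is a timelike $g$-geodesic that starts on $\Sigma$, is future inextendible in $M$, and stays in $D^+(\Sigma)$. If the future Cauchy horizon of $\Sigma$ is empty, any normal geodesic has these properties. If it is not empty, the existence of such a geodesic for a compact acausal spacelike $\Sigma$ is the Main Lemma of \cite{galloway}; see also the proof of Theorem 2.5 in \cite{gw}. The length bound applies to this geodesic. (Q.E.D.)

\section{Complete solutions and optimality for $R^p$ gravity}

The models $f=R^p$ on $I=(0,\infty)$, with $p>1$, are viable. For them, the restrictions in the main theorem are necessary as well as sufficient. Bounces in these models were studied in \cite{bounce}, and the exponent $5/4$ is known from their homogeneous solutions \cite{bc}. What is needed here is a complete solution that bounces after an arbitrarily fast contraction, while respecting the energy conditions at all times.

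\medskip
\emph{Classification theorem:} Let $f=R^p$ with $p>1$, and fix $\lambda\geq1/2$. Consider the globally hyperbolic solutions whose matter satisfies the strong energy condition and $(E_\lambda)$.
\begin{itemize}
\item[(i)] If $p>5/4$, or if $p\leq5/4$ and $\lambda\geq1/(4-2p)$, the conclusion of the main theorem holds for these solutions.
\item[(ii)] If $p\leq5/4$ and $\lambda<1/(4-2p)$, there is no threshold. For any $R_0,\Theta>0$, one of these solutions is geodesically complete and has a compact Cauchy hypersurface on which
$$
R=R_0,\qquad\dot R=0,\qquad\theta\leq-\Theta .
$$
Its matter is a perfect fluid with $\rho>0$ and $-\rho/3\leq\Pi\leq\rho$.
\end{itemize}

\emph{Proof:} Part (i) follows from case (a) when $p>5/4$. Otherwise it follows from case (c) with $\lambda_+=1/(4-2p)$, and Proposition 1.

For part (ii), put $r_*=4-1/\lambda$. The hypotheses give $2\leq r_*<2p\leq5/2$. We look for a closed Friedmann metric $-dt^2+a(t)^2g_{S^3}$. In this proof a prime denotes the derivative with respect to $N=\log a$. Given a smooth function $\delta(N)>0$, define
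$$
F=\exp\int_0^N(\delta-4),\qquad\eta=\frac{1}{a^2F}=\exp\int_0^N(2-\delta),\qquad w=\frac{\delta'}{\delta},
$$
and impose
\be\lb{fried}
\dot a^2=a^2F-1=\frac1\eta-1 .
\ee
The Hubble rate $H=\dot a/a$, the curvature and the scalaron then satisfy
$$
H^2=F(1-\eta),\qquad R=12F+3F'=3\delta F,\qquad\psi'=(p-1)(\delta-4+w).
$$
Define $T_{ij}$ by (\ref{eqm}). It is a perfect fluid by symmetry, and it is conserved because the left hand side of (\ref{eqm}) is identically divergence free. The time-time component is $\kappa\rho=3F\phi+3H\dot\phi-V/2$, that is,
\be\lb{rho}
\kappa\rho=3F\phi\,(G-\eta\psi'),\qquad G=5-4p+(p-1)(c\delta+w),
\ee
where $c=1-1/(2p)$ lies in $(1/2,3/5]$. Conservation gives
$$
r:=-\frac{\rho'}{\rho}=3\Big(1+\frac\Pi\rho\Big).
$$
By (\ref{fluid}), all the requirements on the matter follow from
\be\lb{goal}
\rho>0,\qquad r_*<r<6 .
\ee
If the term containing $\eta$ is omitted from (\ref{rho}), then $r$ is replaced by
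$$
r_0=p(4-\delta)-(p-1)w-\frac{G'}{G}.
$$

\emph{Step 1: the function $\delta$.} We first arrange that $G>0$ and $r_*<r_0<6$. Fix $\delta_0\in(2,4)$ with $p(4-\delta_0)>r_*$, which is possible since $2p>r_*$. Fix also $\varepsilon\in(0,1/3]$, and put $\delta_1=\varepsilon e^{-16\pi}$.

For constant $\delta\in[\delta_1,\delta_0]$ we have $G>0$ and $r_0=p(4-\delta)\in(r_*,5)$. By compactness, these strict inequalities persist when $\delta'$ and $\delta''$ are small enough. So we let $\delta=\delta_0$ on a left half line, and then let it decrease slowly to the constant value $\delta_1$.

After this, continue $\delta$ by prescribing
$$
w=4\,\zeta(s)\sech(s/4),
$$
where $s$ is a translate of $N$. The smooth cutoff $\zeta$ takes values in $[0,1]$, equals $1$ on $[-S,S]$, vanishes outside $[-S-1,S+1]$ and has $|\zeta'|\leq2$. The number $S$ is chosen so that $8\sech(S/4)\leq\delta_1/2$. Then
$$
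0\leq w\leq4,\qquad\int w\,ds\leq16\pi,\qquad|w'|\leq\frac w4+\frac{\delta_1}{2}.
$$
In this last stage, therefore, $\delta_1\leq\delta\leq\varepsilon$, and $\delta$ is eventually constant. Moreover $G>0$, and since $c\delta\leq1/5$ and $c>1/2$,
$$
|G'|=(p-1)\,|c\delta w+w'|\leq(p-1)(w+c\delta)\leq G .
$$
It follows that
$$
r_*<\frac52<3-p\delta\leq r_0\leq p(4-\delta)+1<6 .
$$
In this stage $\psi'$ is positive at $s=0$ and negative where $w=0$. So there is a point at which $\psi'=0$ and $\delta\leq\varepsilon$.

\emph{Step 2: the spatial curvature term.} Translate $\delta$ so that it is constant on each side of the interval $[N_1,N_1+L]$, with $L$ fixed and $N_1>0$. On this interval
$$
\eta\leq e^{2L}e^{-(\delta_0-2)N_1},\qquad\eta'=(2-\delta)\eta .
$$
Both tend to zero uniformly as $N_1\to\infty$. For large $N_1$, Step 1 therefore gives (\ref{goal}) on this interval, and also $\eta\leq1/2$.

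Outside the interval, $\delta$ is a constant in $(0,\delta_0]$ and $\psi'<0$. By (\ref{rho}), $\rho$ is then a sum of two positive exponentials in $N$, with decay rates
$$
p(4-\delta)\qquad\textrm{and}\qquad2+(p-1)(4-\delta).
$$
Since $4-\delta_0<2$, both rates are at least $p(4-\delta_0)>r_*$. Both are also less than $6$. As $r$ is a weighted mean of the two, (\ref{goal}) holds for all $N$.

\emph{Step 3: the space time.} We have $\eta(0)=1$ and $\eta<1$ on $(0,N_1+L]$. Beyond this interval $\delta<2$, so $\eta$ grows exponentially and returns to $1$ at some $N_2$. The right hand side of (\ref{fried}) is thus positive between two simple zeros. Hence (\ref{fried}) has a smooth periodic solution that oscillates between $a=1$ and $a=e^{N_2}$. The relation between $r$ and $\Pi$ extends to the turning points by continuity.

The resulting metric on $\mathbb R\times S^3$ is globally hyperbolic. Along an affinely parametrized geodesic, the square of the derivative of $t$ is a constant plus a constant multiple of $a^{-2}$. It is therefore bounded, as is the speed on $S^3$, and the metric is geodesically complete.

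During a contracting phase, take the slice found in Step 1. On it $\dot R=0$, $\theta<0$ and
$$
\frac{\theta^2}{R}=\frac{3(1-\eta)}{\delta}\geq\frac{3}{2\varepsilon}.
$$
A constant rescaling of $g$ multiplies the tensor $T_{ij}$ in (\ref{eqm}) by a positive constant, and it leaves $\theta^2/R$ unchanged. Rescale so that $R=R_0$ on the slice. Then $\theta\leq-\sqrt{3R_0/(2\varepsilon)}$, which is below $-\Theta$ if $\varepsilon$ was chosen small enough. (Q.E.D.)

\medskip
In particular, under the strong energy condition alone, $R^p$ gravity with $p>1$ has a Hawking theorem of this form if and only if $p>5/4$. The model $p=5/4$ shows that the inequality $k<4$ in case (a) cannot be replaced by $k\leq4$.

\section{Discussion}

For viable $f(R)$ models with regular growth and ordinary matter, a sufficiently fast initial contraction bounds the future proper time of every observer in the Jordan frame. Nothing has to be assumed about the later size of the scalaron or of its potential. The threshold is optimal when the potential attains a positive maximum, and the hypotheses on $f$ and on the matter are optimal for the power law models.

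As in other theorems of Hawking type, the conclusion is incompleteness and not curvature blow up. Since a solution is required to have $R\in I$, one possible cause of incompleteness is that $R$ reaches an end of $I$ at which $f'$ or $f''$ vanishes, so that the theory ceases to be viable.

Some questions remain. The constants in the main theorem and in Proposition 5 are not claimed to be optimal. Models for which $Rf'/f$ oscillates may satisfy none of the conditions (a)--(c), and then the main theorem says nothing about them. Finally, for the models (\ref{logs}) we have used $(E_\lambda)$ with $\lambda$ slightly above $1/2$. Section 6 shows that a strengthening of this kind is necessary for $R^p$ with $1<p\leq5/4$, but we do not know whether it is necessary for these two models.

\begin{thebibliography}{99}

\bibitem{review} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. 82, 451 (2010).

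\bibitem{staro1} A. A. Starobinsky, Phys. Lett. B 91, 99 (1980).

\bibitem{hu} W. Hu and I. Sawicki, Phys. Rev. D 76, 064004 (2007).

\bibitem{staro2} A. A. Starobinsky, JETP Lett. 86, 157 (2007).

\bibitem{he} S. W. Hawking and G. F. R. Ellis, ``The Large Scale Structure of Space-Time'', Cambridge University Press (1973).

\bibitem{as} I. Alani and O. P. Santill\'an, ``Cosmological singularity theorems for $f(R)$ gravity theories'', arXiv:1602.04397.

\bibitem{fg} C. J. Fewster and G. J. Galloway, Class. Quantum Grav. 28, 125009 (2011).

\bibitem{mjwq} V. Miranda, S. E. Jor\'as, I. Waga and M. Quartin, Phys. Rev. Lett. 102, 221101 (2009).

\bibitem{guo} J.-Q. Guo and A. V. Frolov, Phys. Rev. D 88, 124036 (2013).

\bibitem{case} J. S. Case, J. Geom. Phys. 60, 477 (2010).

\bibitem{woolgar} E. Woolgar, Class. Quantum Grav. 30, 085007 (2013).

\bibitem{gw} G. J. Galloway and E. Woolgar, J. Geom. Phys. 86, 359 (2014), arXiv:1312.3410.

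\bibitem{ww} E. Woolgar and W. Wylie, J. Math. Phys. 57, 022504 (2016), arXiv:1509.05734.

\bibitem{lmo} Y. Lu, E. Minguzzi and S. Ohta, J. London Math. Soc. 104, 362 (2021).

\bibitem{bfk} P. J. Brown, C. J. Fewster and E.-A. Kontou, ``A singularity theorem for Einstein-Klein-Gordon theory'', arXiv:1803.11094.

\bibitem{gkos} M. Graf, E.-A. Kontou, A. Ohanyan and Y. Schinnerl, ``Hawking-type singularity theorems for worldvolume energy inequalities'', arXiv:2209.04347.

\bibitem{kc} F. Kuipers and X. Calmet, ``Singularity theorems in the effective field theory for quantum gravity at second order in curvature'', arXiv:1911.05571.

\bibitem{opr} H. Oude Groeniger, O. Petersen and H. Ringstr\"om, ``Formation of quiescent big bang singularities'', arXiv:2309.11370.

\bibitem{sy} Y. Shen and R. Ye, ``On the geometry and topology of manifolds of positive bi-Ricci curvature'', arXiv:dg-ga/9708014.

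\bibitem{townsend} W. Boucher, Nucl. Phys. B 242, 282 (1984); P. K. Townsend, Phys. Lett. B 148, 55 (1984).

\bibitem{sb} D. S. Salopek and J. R. Bond, Phys. Rev. D 42, 3936 (1990).

\bibitem{oneill} B. O'Neill, ``Semi-Riemannian Geometry with Applications to Relativity'', Academic Press (1983).

\bibitem{hardy} G. H. Hardy, ``Orders of Infinity'', Cambridge University Press (1910).

\bibitem{ag} L. Andersson and G. J. Galloway, Adv. Theor. Math. Phys. 6, 307 (2002).

\bibitem{galloway} G. J. Galloway, Math. Proc. Camb. Phil. Soc. 99, 367 (1986).

\bibitem{bounce} S. Carloni, P. K. S. Dunsby and D. Solomons, ``Bounce conditions in $f(R)$ cosmologies'', arXiv:gr-qc/0510130.

\bibitem{bc} J. D. Barrow and T. Clifton, Class. Quantum Grav. 23, L1 (2006).

\end{thebibliography}
\end{document}
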